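\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\nP}{\mathbb{P}}
\newcommand{\nA}{\mathbb{A}}
\newcommand{\nQ}{\mathbb{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{Kodaira}{Kodaira's Vanishing Theorem}
\newtheorem*{KV}{Kawamata--Viehweg Vanishing Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
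\title[Vanishing and regularity for powers of ideal sheaves]{Short Proofs of Niu's Vanishing and Regularity Theorems for Powers of Ideal Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Niu. The first says that $\reg\sI^p-sp$ is nonnegative and bounded, where $s$ is the $s$-invariant of an ideal sheaf $\sI$ on $\nP^n$. We derive it directly from Kodaira's vanishing theorem. The second is a vanishing theorem for the powers of the ideal of a log canonical local complete intersection. We derive it from the Kawamata--Viehweg theorem by an induction on one short exact sequence, without quoting inversion of adjunction.
\end{abstract}
\maketitle

\section{Introduction}

\noindent The ground field is algebraically closed of characteristic zero. We call a coherent sheaf, or a divisor, \emph{acyclic} if its higher cohomology groups vanish. The Castelnuovo--Mumford regularity $\reg\sI$ of a nonzero ideal sheaf $\sI$ on $\nP^n$ is the least $m$ with $H^i(\nP^n,\sI(m-i))=0$ for every $i>0$. The paper \cite{Niu} has two main theorems, both of which bound the regularity of the powers of $\sI$, and we reprove both.

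Cutkosky, Ein and Lazarsfeld \cite{CEL} showed that $(\reg\sI^p)/p$ converges to the $s$-invariant of $\sI$, whose definition is recalled in Section 2. Niu's first theorem bounds the error term.

\begin{introthm}[Niu]\label{thm:reg}
For a nonzero ideal sheaf $\sI$ on $\nP^n$ with $s$-invariant $s$, there is a constant $C$ such that
$$sp\leq\reg\sI^p\leq sp+C\qquad\text{for every }p\geq1.$$
\end{introthm}

Both \cite{CEL} and \cite{Niu} quote Fujita's vanishing theorem \cite{Fujita}, which carries the difficulty. We prove the case that is needed in two paragraphs. The underlying idea is still the d\'evissage in the usual proof of Fujita's theorem \cite[Theorem 1.4.35]{Laz}, so the gain here is modest. A single maximal choice replaces the successive reductions, and Kodaira's theorem replaces those of Kawamata--Viehweg and Grauert--Riemenschneider.

The larger simplification concerns the second theorem. It goes back to Bertram, Ein and Lazarsfeld \cite{BEL} for nonsingular subvarieties. For $p=1$, singular versions of their results were obtained by Chardin and Ulrich \cite{CU} and by de Fernex and Ein \cite{dFE}.

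\begin{introthm}[Niu]\label{thm:van}
Let $L$ be a globally generated line bundle and $A$ a nef and big line bundle on a nonsingular projective variety $X$. Let $V\subset X$ be a log canonical local complete intersection subvariety of codimension $e$, which is the scheme-theoretic intersection of divisors $H_j\in|L^{\otimes d_j}|$ with $d_1\geq\cdots\geq d_t$. Then
$$H^i(X,\omega_X\otimes L^{\otimes k}\otimes A\otimes\sI_V^p)=0$$
whenever $i>0$, $p\geq1$ and $k\geq pd_1+d_2+\cdots+d_e$.
\end{introthm}

The proof in \cite{Niu} follows \cite{dFE}. It uses inversion of adjunction for minimal log discrepancies \cite{EM}, which rests on the theory of jet schemes, together with \cite[Proposition 3.1]{dFE}, to control an auxiliary base scheme $B$. It then identifies the multiplier ideal of $(1-\delta)B+\delta eV+(p-1)V$ with $\sI_V^p$ near $V$, and removes its other components.

We need none of these steps. On a log resolution $Y\to X$ with $\sI_V\cdot\sO_Y=\sO_Y(-E)$, we prove directly that $K_{Y/X}\geq(e-1)E$. We then restrict to one general member of $|d_1L-E|$ and use induction on $e$ and $p$. The only deep inputs are resolution of singularities and the Kawamata--Viehweg theorem.

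Both steps adapt earlier ideas. The induction is a form of the residual intersection method of \cite{BEL}, moved from the blowing-up to a log resolution and carried out one divisor at a time. Niu \cite{Niu2} used residual intersections on a log resolution to bound the regularity when $X=\nP^n$ and $p=1$. The inequality $K_{Y/X}\geq(e-1)E$ appears there in a lemma due to Ein. Our proof of this inequality condenses Kawakita's proof of inversion of adjunction \cite{Kawakita}. One extremal function takes the place of his infinite sequence of ideals, and differentiation takes the place of Zariski's subspace theorem.

On projective space, Theorem \ref{thm:van} has the following consequence.

\begin{introcor}[Niu]\label{cor}
If $X=\nP^n$ and $L=\sO_{\nP^n}(1)$ in Theorem \ref{thm:van}, then $\sI_V^p(k)$ is acyclic for $k\geq pd_1+d_2+\cdots+d_e-n$, and
$$\reg\sI_V^p\leq pd_1+d_2+\cdots+d_e-e+1.$$
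\end{introcor}

\section{Asymptotic regularity of powers}

\noindent This section proves Theorem \ref{thm:reg}. Let $\mu:W\to\nP^n$ be the blowing-up of $\sI$, write $\sI\cdot\sO_W=\sO_W(-E)$, and let $H$ be the pullback of a hyperplane. Fix an integer $d$ for which $\sO_W(1):=\sO_W(dH-E)$ is ample.

\begin{definition}
The \emph{$s$-invariant} of $\sI$ is the least real number $s$ for which $sH-E$ is nef.
\end{definition}

\begin{definition}
A coherent sheaf $\sF$ on $W$ is \emph{good} if there is an integer $c$ such that $\sF(c)\otimes N$ is acyclic for every nef line bundle $N$.
\end{definition}

Any larger $c$ then works too, so twists and extensions of good sheaves are good. Besides Serre's theorems on ample line bundles, we use the following \cite[Theorem 4.2.1]{Laz}.

\begin{Kodaira}
If $B$ is an ample line bundle on a nonsingular projective variety $Y$, then $\omega_Y\otimes B$ is acyclic.
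\end{Kodaira}

\begin{lemma}\label{lem:good}
The sheaf $\sO_W$ is good.
\end{lemma}

\begin{proof}
Every subvariety $Z\subseteq W$ carries a good torsion-free sheaf of rank one. Indeed, take a projective resolution $\nu:Z'\to Z$. By Serre vanishing there is an ample line bundle $B$ on $Z'$ with $R^i\nu_*(\omega_{Z'}\otimes B)=0$ for $i>0$. Put $\sK=\nu_*(\omega_{Z'}\otimes B)$. If $N$ is nef, then $B\otimes\nu^*N$ is ample, so
$$H^i(W,\sK\otimes N)=H^i(Z',\omega_{Z'}\otimes B\otimes\nu^*N)=0\qquad\text{for }i>0.$$

The zero ideal is good, so there is an ideal $\sJ\subseteq\sO_W$ which is maximal among good ideals. Suppose that $\sQ=\sO_W/\sJ$ is nonzero. Let $Z$ be an irreducible component of its support, with generic point $\eta$, and take $\sK$ as above. Then $\sK_\eta$ is the residue field of $\eta$ and $\sQ_\eta$ is nonzero of finite length, so $\sHom(\sK,\sQ)_\eta\neq0$. For $b\gg0$ the sheaf $\sHom(\sK,\sQ)(b)$ is globally generated, so some map $\sK(-b)\to\sQ$ is nonzero at $\eta$. This map is injective, because $\sK$ is torsion-free of rank one on $Z$. The preimage in $\sO_W$ of its image is an extension of $\sK(-b)$ by $\sJ$. It is thus a good ideal larger than $\sJ$, a contradiction.
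\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We conclude as in \cite{CEL,Niu}. Let $c$ be the integer given by Lemma \ref{lem:good}. If $p\geq c$ and $k\geq sp+c(d-s)$, then
$$(kH-pE)-c(dH-E)=(p-c)(sH-E)+\bigl(k-sp-c(d-s)\bigr)H$$
is nef, so $kH-pE$ is acyclic. For $p\gg0$, Serre's theorems for the Proj of $\bigoplus\sI^p$ give $\mu_*\sO_W(-pE)=\sI^p$ and $R^i\mu_*\sO_W(-pE)=0$ for $i>0$. For such $p$, the sheaf $\sI^p(k)$ is therefore acyclic for all $k\geq sp+c(d-s)$, and
$$\reg\sI^p\leq sp+c(d-s)+n+1.$$
Enlarging the constant covers the finitely many remaining $p$.

For the lower bound, put $r=\reg\sI^p$. By Mumford's theorem \cite[Theorem 1.8.3]{Laz}, $\sI^p(r)$ is globally generated. Hence $rH-pE$ is nef, and $r\geq sp$.
\end{proof}

\section{A vanishing theorem for powers}

\noindent This section proves Theorem \ref{thm:van} and is independent of Section 2. We first fix the terminology.

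A \emph{log resolution} of an ideal sheaf $\sI$ on a nonsingular variety $X$ is a projective birational morphism $\pi:Y\to X$, with $Y$ nonsingular, such that $\sI\cdot\sO_Y=\sO_Y(-E)$ for a divisor $E$ and $E+K_{Y/X}$ has simple normal crossing support. The divisor $K_{Y/X}$ is defined by the Jacobian determinant of $\pi$. It is effective and exceptional, so $\pi_*\sO_Y(K_{Y/X})=\sO_X$.

A normal Gorenstein variety $G$ is \emph{log canonical} if all coefficients of $K_{F/G}$ are at least $-1$ for every resolution $F\to G$. This can be tested on one log resolution, so it is preserved by taking the product with a nonsingular variety.

For the next statement see \cite[Theorem 1-2-3]{KMM}.

\begin{KV}
Let $Y$ be a nonsingular variety.
\begin{enumerate}
\item[(a)] If $Y$ is projective and $B$ is a nef and big divisor, then $K_Y+B$ is acyclic.
\item[(b)] If $\pi:Y\to X$ is projective and birational, and $B$ is a $\pi$-nef $\nQ$-divisor with simple normal crossing support, then $R^i\pi_*\sO_Y(K_Y+\lceil B\rceil)=0$ for $i>0$.
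\end{enumerate}
\end{KV}

The first lemma accounts for the degrees. It does not involve singularities.

\begin{lemma}\label{lem:cut}
Let $L$, $A$, $E$ be divisors on a nonsingular projective variety $Y$, with $L$ base point free and $A$ nef and big. Let $d_1\geq\cdots\geq d_t\geq0$, and let $\sigma_j\in H^0(Y,d_jL-E)$ be sections without a common zero. Put
$$M_Y(m,k)=K_Y+A+kL-mE.$$
Let $1\leq e\leq t$, and assume that $M_Y(m,k)$ is acyclic for $0\leq m<e$ and $k\geq0$. Then $M_Y(p+e-1,k)$ is acyclic for $p\geq0$ and $k\geq pd_1+d_2+\cdots+d_e$.
\end{lemma}

\begin{proof}
We use induction on $e$, and for fixed $e$ on $p$. If $e=1$, then
$$kL-pE=p(d_1L-E)+(k-pd_1)L$$
is nef, and (a) applies. The case $p=0$ is part of the hypothesis. So let $e\geq2$ and $p\geq1$. We may assume that $\dim Y>0$.

Consider the sections $c\sigma_1+\sum_{j\geq2}a_j\sigma_j$ of $d_1L-E$, where $c$ is a scalar and $a_j\in H^0(Y,(d_1-d_j)L)$. They form a base point free system. By Bertini's theorem a general member $D$ is nonsingular, though possibly empty or disconnected. Since $c\neq0$, the sections $\sigma_2,\dots,\sigma_t$ have no common zero on $D$. Moreover, $A$ is nef and big on each component of $D$. Indeed, $A$ is $\nQ$-linearly equivalent to the sum of an ample and an effective $\nQ$-divisor, and a general $D$ shares no component with the latter.

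By adjunction there is an exact sequence of the associated sheaves
\begin{equation}\label{eq:cut}
0\to M_Y(m-1,k-d_1)\to M_Y(m,k)\to M_D(m-1,k-d_1)\to0.
\end{equation}
For $1\leq m<e$ and $k\geq d_1$ the first two terms are acyclic, and hence so is the third. Thus each component of $D$ satisfies the hypotheses of the lemma, with $e-1$ in place of $e$ and with the sections $\sigma_2,\dots,\sigma_t$.

Now take $m=p+e-1$ and $k\geq pd_1+d_2+\cdots+d_e$ in \eqref{eq:cut}. We have
$$k-d_1\geq(p-1)d_1+d_2+\cdots+d_e\geq pd_2+d_3+\cdots+d_e.$$
So the first term is acyclic by induction on $p$, and the third by induction on $e$. Hence the middle term is acyclic.
\end{proof}

The second lemma is local, and accounts for the singularities. We set $\sI_V^r=\sO_X$ for $r\leq0$.

\begin{lemma}\label{lem:local}
Let $V$ be a log canonical local complete intersection subvariety of codimension $e$ in a nonsingular variety $X$. Let $\pi:Y\to X$ be a log resolution of $\sI_V$, with $\sI_V\cdot\sO_Y=\sO_Y(-E)$. Then $K_{Y/X}\geq(e-1)E$, and
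$$\pi_*\sO_Y(K_{Y/X}-mE)=\sI_V^{m-e+1}\qquad\text{for }m\geq0.$$
\end{lemma}

\begin{proof}
Both assertions are local on $X$ and clear away from $V$. So assume that $X$ is affine, with \'etale coordinates $x_1,\dots,x_n$, and that $\sI_V=(f_1,\dots,f_e)$.

\smallskip
\emph{Step 1: adjunction.} The morphism $\pi$ factors through the blowing-up of $V$. The exceptional divisor of this blowing-up is $G=V\times\nP^{e-1}$, which is log canonical. Since $V$ is generically nonsingular, a unique component $F$ of $E$ maps birationally onto $G$, and it has coefficient $1$ in $E$ and $e-1$ in $K_{Y/X}$. Thus $F$ does not occur in the divisor
$$\Delta=K_{Y/X}-eE+F.$$

We claim that $\Delta|_F=K_{F/G}$. By symmetry we may work on the open subset of $Y$ where $f_1$ generates $\sO_Y(-E)$. Put $u_j=f_j/f_1$, and write
$$dx_1\wedge\cdots\wedge dx_n=df_1\wedge\cdots\wedge df_e\wedge\theta$$
at the generic point of $V$. Then $\theta|_V$ is the usual generator of $\omega_V$. The form
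$$\frac{dx_1\wedge\cdots\wedge dx_n}{f_1^e}=\frac{df_1}{f_1}\wedge du_2\wedge\cdots\wedge du_e\wedge\theta$$
has divisor $\Delta-F$, so its residue along $F$ has divisor $\Delta|_F$. This residue is the pullback of the generator $du_2\wedge\cdots\wedge du_e\wedge\theta|_V$ of $\omega_G$ on $V\times\nA^{e-1}$. The claim follows.

\smallskip
\emph{Step 2: the inequality.} Let $P$ be a component of $E$, with coefficient $b\geq1$ in $E$ and coefficient $a-1$ in $K_{Y/X}$. It suffices to prove $a\geq eb$, since then $a-1\geq(e-1)b$. This is clear for $P=F$, so let $P\neq F$.

Fix a closed point $x\in\pi(P)\subseteq V$. We first recall the classical Izumi-type estimate
\begin{equation}\label{eq:izumi}
\ord_P(g)\leq a\cdot\mult_x(g)\qquad\text{for }0\neq g\in\sO(X).
\end{equation}
By Cramer's rule, the vector field $\partial/\partial x_i$ has a pole of order at most $a-1$ along $P$, so it lowers $\ord_P$ by at most $a$. Some derivative of $g$ of order $\mult_x(g)$ does not vanish at $x$, and hence has $\ord_P=0$. This proves \eqref{eq:izumi}.

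Choose a nonzero function $h\in\sO(V)$ vanishing on $\Sing V$. If $g\in\sO(X)$ restricts to $h$, then $\mult_x(g)$ is at most the $\mathfrak m_{V,x}$-adic order of $h$, which is finite. By \eqref{eq:izumi}, we may therefore choose an extension $g$ of $h$ \emph{for which $\ord_P(g)$ is maximal}.

Replace $Y$ by a higher model which is a log resolution of $g\cdot\sI_V$, and replace $P$ and $F$ by their strict transforms. This does not change $a$, $b$ or $\ord_P$, and Step 1 applies to the new model. The divisor $D=\dv(\pi^*g)$ does not contain $F$. Put
$$N=\Delta-D+D_{\rm red}.$$
For a small rational $\epsilon>0$ we have $N-F=K_{Y/X}+\lceil-eE-(1-\epsilon)D\rceil$, and $-eE-(1-\epsilon)D$ is $\pi$-nef. Since $X$ is affine, (b) gives $H^1(Y,N-F)=0$. Hence the restriction map
$$H^0(Y,N)\longrightarrow H^0(F,N|_F)$$
is surjective. Here we view sections as rational functions.

The pullback of $h$ to $F$ lies in the target. Indeed, by Step 1,
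$$\dv_F(h)+N|_F=K_{F/G}+D_{\rm red}|_F.$$
This divisor is effective: a negative coefficient of $K_{F/G}$ equals $-1$ and occurs only over $\Sing V$, where $g$ vanishes.

Let $g'\in H^0(Y,N)$ restrict to $h$ on $F$. Since $N\leq K_{Y/X}$, the function $g'$ is regular on $X$, so it is another extension of $h$. By maximality,
$$\ord_P(g)\geq\ord_P(g')\geq-\ord_P(N)\geq eb-(a-1)+\ord_P(g)-1.$$
Therefore $a\geq eb$.

\smallskip
\emph{Step 3: the direct images.} The inequality $K_{Y/X}\geq(e-1)E$ shows that $\sI_V^{m-e+1}\subseteq\pi_*\sO_Y(K_{Y/X}-mE)$. Conversely, a section $\varphi$ of the latter sheaf is a regular function with $\ord_F(\varphi)\geq m-e+1$. Suppose that $\varphi$ lies in $\sI_V^r$ but not in $\sI_V^{r+1}$. Then $\varphi=\Phi(f_1,\dots,f_e)$ for a form $\Phi$ of degree $r$ whose coefficients do not all vanish on $V$. The function $\varphi/f_1^r=\Phi(1,u_2,\dots,u_e)$ is not identically zero on $V\times\nA^{e-1}$. Hence $r=\ord_F(\varphi)\geq m-e+1$, which gives the opposite inclusion.
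\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
Take a log resolution $\pi:Y\to X$ of $\sI_V$, and keep the names $L$ and $A$ for divisors representing the pullbacks. The equations of the $H_j$ generate $\sI_V$, so they give sections $\sigma_j\in H^0(Y,d_jL-E)$ without a common zero. Since $V$ is nonempty of codimension $e$, we have $t\geq e$ and all $d_j>0$.

The divisor $-E$ is $\pi$-nef. Thus (b), Lemma \ref{lem:local} and the projection formula give
$$H^i(Y,M_Y(m,k))=H^i(X,\omega_X\otimes L^{\otimes k}\otimes A\otimes\sI_V^{m-e+1})\qquad\text{for }m\geq0.$$
If $m<e$ and $k\geq0$, the ideal on the right is trivial, and the group vanishes for $i>0$ by (a). So Lemma \ref{lem:cut} applies, and its conclusion for $m=p+e-1$ is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is the case $A=\sO_{\nP^n}(1)$ of Theorem \ref{thm:van}. With $r=pd_1+d_2+\cdots+d_e-e+1$, it gives $H^i(\sI_V^p(r-i))=0$ for $0<i\leq n-e+1$. For $i>n-e+1=\dim V+1$, this group equals $H^i(\sO_{\nP^n}(r-i))$, which vanishes because $r\geq0$.
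\end{proof}

\begin{remark}
Avoiding the perturbation by $\delta$ also matters for the hypothesis on $A$. At the least allowed $k$, applying Nadel's theorem to $(1-\delta)B+\delta eV+(p-1)V$ requires
$$A-\delta(ed_1-d_1-\cdots-d_e)L$$
to be nef and big. This holds for small $\delta$ when $A$ is ample, which is the hypothesis in \cite{dFE}, but it can fail when $A$ is only nef and big. The proof above covers nef and big $A$, as stated in \cite{Niu}. For nonsingular $V$, that case is also contained in a theorem of Lozovanu and Smith \cite{LS}, proved with asymptotic multiplier ideals.
\end{remark}

\end{document}
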